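\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\rd}{{\rm d}}
\newcommand{\cX}{{\cal X}}
\newcommand{\cJ}{{\cal J}}

\begin{document}

\title{\bf The Multi-Loop 4-Particle Superstring Amplitude as an
Integral over Abelian Differentials}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show that Zhu's multi-loop formula for the 4-particle superstring
amplitude vanishes identically, and we propose a non-vanishing
formula for every genus. It contains no functional determinants and
no sum over spin structures. For every genus we prove that it is
modular invariant, that it factorizes, and that its spurious poles
can be removed by contact terms which are unique up to total
derivatives. It reproduces the known one- and two-loop integrands.
At three loops its leading term has the loop momentum dependence
conjectured by Geyer, Monteiro and Stark-Much\~ao. Its equality with
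the RNS amplitude beyond two loops remains a conjecture.
\end{abstract}

\section{Introduction}

Superstring perturbation theory has general prescriptions at every
genus \cite{Witten,SenWitten,Berkovits}, but few amplitudes have been
brought to closed form. The massless 4-particle amplitude of the type
II string is known at one loop \cite{GS} and at two loops
\cite{IengoZhu,ZWZ,DP}. At three loops Gomez and Mafra computed its
low energy limit \cite{GM}. Geyer, Monteiro and Stark-Much\~ao later
conjectured the full three-loop integrand by lifting that of
supergravity \cite{GMS}. We know of no extension of their formula to
four loops.

The light-cone gauge offers another route
\cite{GSB,Mandelstam,RT,DVV}. There the Green-Schwarz string is free
except for an operator at each zero of $\partial X^+$. These
operators diverge when they collide. This calls for contact terms
\cite{Contact} or, in the RNS version, for a regularization such as
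that of Ishibashi and Murakami \cite{IM}. A closely related covariant
choice is the unitary gauge, in which the picture changing operators
sit at the zeros of a holomorphic differential. Its multi-loop
amplitudes, and their factorization and modular properties, were
studied by Lechtenfeld and Parkes \cite{LP}.

Two closed formulas for all genera have been guessed from the
two-loop result. Zhu \cite{Zhu} built one from a holomorphic
differential $\omega$ and its zeros, and tested it by modular
invariance and factorization. We shall see that its integrand is
zero. The formula of Matone and Volpato \cite{MV} is non-zero and
modular invariant. However it gives a $D^4R^4$ term at every genus,
in conflict with \cite{BerkovitsR4}.

In this paper we keep Zhu's measure and make two changes. We
integrate over $\omega$, regarded as a loop momentum, and we insert a
transverse momentum at each of its zeros. The insertion is the
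light-cone vertex of \cite{GSB,Mandelstam}, in a frame where all
external $k^+$ vanish. In this frame the fermions reduce to one finite
dimensional Grassmann integral. The vertex is therefore old. What we
add is the closed formula (\ref{formula}) and proofs of the following
properties.
\begin{enumerate}
\item For every $g$ it is non-zero and modular invariant.
\item For every $g$ it factorizes in all dividing limits, genus one
components included, with a coefficient independent of the genera.
It has no tachyon in the non-dividing limit.
\item For every $g$ its pole at a double zero of $\omega$ has no
residue. Local contact terms for any number of colliding zeros then
exist and are unique up to total derivatives.
\item For every $g\ge2$ the integrand of the $R^4$ term is a total
derivative.
\item At $g=1,2$ it gives the known integrands, at $g=2$ up to an
explicit total derivative. At $g=3$, on the scattering equations, its
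term of highest degree in the momenta depends on the loop momenta as
in \cite{GMS}.
\end{enumerate}
The light-cone picture only motivates the formula and is not used in
the proofs. We do not prove that the formula equals the RNS amplitude
for $g\ge3$. All statements concern the integrand, and we do not
treat the analytic continuation in the momenta which is needed at the
boundary of moduli space.

\section{The 4-particle amplitude at arbitrary genus}

We set $\alpha'=2$, $s=-(k_1+k_2)^2$, $t=-(k_2+k_3)^2$ and
$Y={\rm Im}\,\Omega$. The $\omega_I$ are the normalized holomorphic
differentials, $E$ is the prime form and $K$ is the usual $R^4$
kinematic factor. Up to normalization the two-loop amplitude is
\cite{DP}
\begin{align}
{\cal A}^{(2)}&=K\int_{{\cal M}_2}\frac{|\rd^3\Omega|^2}{(\det Y)^5}
\int_{\Sigma^4}|{\cal Y}_S|^2\,
e^{-\sum_{i<j}k_i\cdot k_jG(z_i,z_j)}, \label{known}\\
{\cal Y}_S&=t\,\Delta_{12}\Delta_{34}-s\,\Delta_{14}\Delta_{23},
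\nonumber\\
G(z,w)&=-\ln|E(z,w)|^2+2\pi\,{\rm Im}\!\int_z^w\!\omega_I\;
Y^{-1}_{IJ}\;{\rm Im}\!\int_z^w\!\omega_J . \nonumber
\end{align}
Here $\Delta_{i_1\dots i_g}=\det\omega_I(z_{i_J})$.

In \cite{Zhu}, $\Delta_{ij}$ is replaced at genus $g$ by a sum of
terms
\begin{equation}
\det\omega(z_i,x_{a_1},\dots,x_{a_{g-1}})\,
\det\omega(z_j,x_{a_g},\dots,x_{a_{2g-2}})-(z_i\leftrightarrow z_j),
\label{zhu}
\end{equation}
where the $x_a$ are the zeros of $\omega$. Compute the determinants
in a basis whose first element is $\omega$. The first row is then
$(\omega(z),0,\dots,0)$, so each determinant is a constant times
$\omega(z)$. Hence (\ref{zhu}) vanishes for every $g$, and not only
for $g=2$ as observed in \cite{Zhu}.

We propose instead
\begin{equation}
\begin{gathered}
{\cal A}^{(g)}=C_g\,K\int_{\cX}e^{-\|\omega\|^2}
\int\rd^{8g}\ell\;\,I\wedge\bar I,\\
I=\mu\,\big\langle T\big(P(1),\dots,P(2g-2)\big)\big\rangle .
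\end{gathered}
\label{formula}
\end{equation}
Here $C_g$ is a constant. The space $\cX$ parametrizes genus $g$
surfaces $\Sigma$ with distinct points $z_1,\dots,z_4$ and a non-zero
holomorphic differential $\omega=A^I\omega_I$, and
$\|\omega\|^2=\frac i2\int\omega\wedge\bar\omega=A^IY_{IJ}\bar A^J$.
The four momenta are placed in $V={\mathbb C}^8$, and
$\ell^I\in{\mathbb R}^8$. The form $\bar I$ is the conjugate of $I$
with the $k_i$ treated as real. We now define the measure $\mu$, the
bracket and the tensor $T$ on the subset $\cX_0$ where $\omega$ has
$N=2g-2$ simple zeros $x_1,\dots,x_N$. The contact terms needed near
multiple zeros are determined in Section 5.

Let $\rho=\int\omega$ be the flat coordinate, $\rho_a=\rho(x_a)$ and
$B_I=\Omega_{IJ}A^J$. The periods $A^I,B_I,\rho_a-\rho_N$ are local
coordinates for $(\Sigma,\omega)$ \cite{Veech}. We set
\begin{equation}
\mu=\rd^gA\wedge\nu\wedge\prod_{i=1}^4\omega(z_i),\qquad
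\nu=\rd^gB\wedge\bigwedge_{a<N}\rd(\rho_a-\rho_N).
\label{measure}
\end{equation}
Up to a constant, $\nu$ is the measure of \cite{Zhu}. Equivalently,
$\mu$ is the product of $\rd^gA\,\rd^gB$ and the differentials of a
basis of relative periods among the points $x_a,z_i$. This second
description also covers $g=1$. It shows that $|\mu|^2$ is the
Masur-Veech measure.

Near $x_a$ we define $\zeta_a$ by $\rho=\rho_a+\zeta_a^2/2$. For any
differential $\eta$ we write $\eta(a)=(\eta/\rd\zeta_a)(x_a)$.

The bracket is the chiral correlator of eight free bosons at fixed
loop momenta \cite{Chiral}, with $P=i\partial X$ and without the
partition function. Explicitly, let
\begin{align}
W(z,w)&=\rd_z\rd_w\ln E(z,w),\nonumber\\
p(z)&=2\pi i\,\ell^I\omega_I(z)+\sum_jk_j\,\rd_z\ln E(z,z_j),
\label{bosons}\\
\cJ&=\exp\Big(i\pi\,\Omega_{IJ}\,\ell^I\!\cdot\ell^J
+2\pi i\sum_j\ell^I\!\cdot k_j\int^{z_j}\!\omega_I\Big)
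\prod_{i<j}E(z_i,z_j)^{k_i\cdot k_j}.\nonumber
\end{align}
One sums over all sets of contractions
$P^\mu(a)P^\nu(b)\to\delta^{\mu\nu}W_{ab}$, where $W_{ab}=W(a,b)$.
Each remaining $P(a)$ is replaced by $p(a)$, and the result is
multiplied by $\cJ$.

To define $T$ we identify $V$ with the even polynomials in four
Grassmann variables $\xi_1,\dots,\xi_4$, with scalar product
\begin{equation}
p\cdot p'=\int\rd^4\xi\;p[\xi]\,p'[i\xi],\qquad
\int\rd^4\xi\;\xi^4=1,\qquad \xi^4\equiv\xi_1\xi_2\xi_3\xi_4 .
\label{product}
\end{equation}
Let $\eta_r=\eta_r^I\omega_I$, $r=1,\dots,4$, be four holomorphic
differentials with Grassmann coefficients. Then
\begin{equation}
T(p_1,\dots,p_N)=\int\prod_{I=1}^g\rd^4\eta^I\;
\prod_{r=1}^4\frac{\eta_r(z)}{\omega(z)}\;
\prod_{a=1}^Np_a[\eta(a)] .
\label{T}
\end{equation}
This is independent of $z$. For $g=1$ it equals $A^{-4}$. For
$g\ge2$, expand $\eta$ in a basis $\omega,\phi^1,\dots,\phi^{g-1}$ of
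determinant one with respect to the $\omega_I$. The coefficient of
$\omega$ does not occur in $\eta(a)$, so integrating over it removes
the first product. For example, if each $p_a$ has the form
$p_a^R+p_a^L\xi^4$, then
\begin{equation}
T=\sum_{|D|=g-1}\Big(\frac{\det\omega(z,x_D)}{\omega(z)}\Big)^4
\prod_{a\in D}p_a^L\prod_{a\notin D}p_a^R ,
\end{equation}
where $D$ runs over subsets of the zeros. The determinants of
(\ref{zhu}) thus reappear, in the fourth power.

One sign has to be fixed. The residue theorem for $\eta\eta'/\omega$
gives $\sum_a\eta(a)\eta'(a)=0$ for holomorphic $\eta,\eta'$. Only
multiples of $\omega$ vanish at all the $x_a$. So the vectors
$(\eta(1),\dots,\eta(N))$ form a maximal isotropic subspace
$\Lambda\subset{\mathbb C}^N$. Such subspaces come in two families.
We order the zeros and choose the signs of the $\zeta_a$ so that
$\Lambda$ lies in the family of $\{\eta(2j)=i\eta(2j-1)\}$. Exchanging
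two zeros changes the family and the sign of $\nu$. Reversing one
$\zeta_a$ changes the family and the sign of $\langle T\rangle$. Hence
$I$ is well defined.

The tensor $T$ is $SO(8)$ invariant. To see this, write
$T=\int_\Lambda\prod_ap_a[\xi_a]$, where $\int_\Lambda$ sets
$\xi_a=\eta(a)$ and integrates over the coefficients of the
$\phi^\alpha$. The operators $\xi_r\xi_{r'}$ and
$\partial_r\partial_{r'}$ preserve (\ref{product}) and generate
$so(8)$. The sum $\sum_a\xi_{ar}\xi_{ar'}$ vanishes on $\Lambda$ by
isotropy. Write $\sum_a\partial_{ar}\partial_{ar'}$ in a basis of
$\Lambda$ and a dual isotropic basis. Each term then contains a
derivative along $\Lambda$ and integrates to zero. It follows that
${\cal A}^{(g)}/K$ depends only on $s$ and $t$. One may also compose
$T$ with a reflection of $V$ in $\bar I$. This is the choice between
the two type II theories, and it affects nothing below.

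The form $I$ is holomorphic on $\cX_0$. Indeed $T$ is linear in
$P(a)$, so the simple pole of $p(a)$ at $z_i=x_a$ is cancelled by
$\omega(z_i)$.

We shall also need the form $I_{g,n}$ given by the same expressions
for $n$ points with arbitrary momenta of sum zero. In it the prime
forms are evaluated in the flat coordinate. When
$\tau=\rho(z_3)-\rho(z_4)$ tends to zero as $z_3\to z_4$, we have
\begin{equation}
I=I_{g,4}=\pm\,\tau^{-s/2}\rd\tau\wedge\big(I_{g,3}+O(\tau)\big).
\label{three}
\end{equation}
So at $s=2$, $I_{g,3}$ is the integrand for two massless particles
and one particle of the first massive level.

\section{The modular invariance of the amplitude}

The form $\mu$ is the volume form of an integral basis of relative
homology. A symplectic change of cycles, or a change of the paths
defining $\rho$, acts on this basis with determinant one. So $\mu$ is
invariant. So are $\|\omega\|^2$ and the $\zeta_a$, which depend on
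$\omega$ alone.

A modular transformation sends $\omega_I$ to
$\omega_J(C\Omega+D)^{-1}_{JI}$. In (\ref{T}) only the Grassmann
measure changes, and
\begin{equation}
T\to\det(C\Omega+D)^{-4}\,T,\qquad
\det Y\to|\det(C\Omega+D)|^{-2}\det Y .
\label{weight}
\end{equation}
The $\ell$ integral is Gaussian with covariance $Y^{-1}/4\pi$.
Completing the square gives
\begin{equation}
\int\rd^{8g}\ell\;I\wedge\bar I=
\frac{\mu\wedge\bar\mu}{(\det2Y)^4}\;
\big\langle\!\big\langle T(P)\,\bar T(\bar P)\big\rangle\!\big\rangle\;
e^{-\sum_{i<j}k_i\cdot k_jG(z_i,z_j)} .
\label{nonchiral}
\end{equation}
The double bracket is a Wick sum in which $P(z)$ has mean
$-\sum_jk_j\partial_zG(z,z_j)$. The $PP$ and $P\bar P$ contractions
are $\delta^{\mu\nu}$ times
\begin{equation}
W(z,w)-\pi\,\omega_I(z)Y^{-1}_{IJ}\omega_J(w)
\qquad\hbox{and}\qquad
\pi\,\omega_I(z)Y^{-1}_{IJ}\overline{\omega_J(w)} .
\end{equation}
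These are the Schiffer and Bergman kernels. Like $G$, they are
single-valued and independent of the homology basis \cite{Fay}. By
(\ref{weight}), $T\bar T/(\det Y)^4$ is invariant as well. Hence the
integrand of (\ref{formula}) is modular invariant.

We shall use the chiral version of this statement. Under a change of
cycles and paths the correlators built from (\ref{bosons}) acquire a
factor $\det(C\Omega+D)^4$. Apart from this they transform by linear
operators on functions of $\ell$ which do not depend on the moduli:
affine substitutions, multiplication by exponentials and Fourier
transforms \cite{Chiral}. The factor is cancelled by (\ref{weight}).
So $I$ is a holomorphic form of top degree on $\cX_0$ with values in
a flat bundle, and this bundle extends over $\cX$.

\section{The factorization of the amplitude}

For the dividing limit we use the slit construction \cite{EMZ},
because it keeps the periods of $\omega$ fixed. Take
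$(\Sigma_j,\omega^{(j)})$ of genus $g_j\ge1$, $j=1,2$, with simple
zeros, with $n_j$ marked points and with one further generic point
$Q_j$. Centre the flat coordinate at $Q_j$. Cut both surfaces from
$-2\sqrt\tau$ to $2\sqrt\tau$ and glue them crosswise. The neck has
coordinates $y,y'$ with
\begin{equation}
\rho=y+y',\qquad yy'=\tau .
\end{equation}
This is the usual plumbing of two surfaces which depend
holomorphically on $\tau$ and equal $\Sigma_1,\Sigma_2$ at $\tau=0$.
Let $k$ be the total momentum on $\Sigma_1$. We prove that, up to a
constant phase,
\begin{equation}
I_{g_1+g_2,\,n_1+n_2}=\frac{2-k^2}{4}\;\tau^{k^2/2}\,\rd\tau\wedge
I_{g_1,n_1+1}\wedge I_{g_2,n_2+1}+O(\tau^{k^2/2+1}).
\label{fact}
\end{equation}

Besides the zeros inherited from the $\Sigma_j$, $\omega$ has two
zeros $x_\pm$ at $y=\pm\sqrt\tau$. There $\rd y/\rd\zeta_+=c$ and
$\rd y/\rd\zeta_-=ic$, with $c^2=\sqrt\tau/2$. Other sign choices
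change only the overall sign. Since $\rho_+-\rho_-=4\sqrt\tau$, and
the other periods are those of the two surfaces, we have exactly
\begin{equation}
\mu=\pm\frac{\rd\tau}{c^2}\wedge\mu_1\wedge\mu_2,\qquad
\|\omega\|^2=\|\omega^{(1)}\|^2+\|\omega^{(2)}\|^2 .
\label{f1}
\end{equation}

We use the standard degeneration formulas \cite{Fay}. A holomorphic
differential with fixed $A$-periods differs from its limit by
$O(\tau)$ away from the neck. On the neck it is
$h_1(y)\rd y+h_2(y')\rd y'$ with $h_1,h_2$ regular. On the circle
$|y|=|\tau|^{1/2}$ we have $p=(\pm k/y+O(1))\rd y$ and
$W=((y-\tilde y)^{-2}+O(1))\rd y\,\rd\tilde y$. Between a point of
this circle and a point away from the neck $W$ is bounded, and
between the two sides it is $O(\tau)$. Finally
$\cJ=\tau^{k^2/2}\cJ_1\cJ_2(1+O(\tau))$ up to a phase.

To evaluate $T$, take the basis made of $\omega$, the $\phi$'s of the
two surfaces, and the differential $\chi$ with the $A$-periods of
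$(0,\omega^{(2)})$. At the inherited zeros $\chi=O(\tau)$, while
$\chi(+)\simeq-c$ and $\chi(-)\simeq-ic$ are of order $\tau^{1/4}$.
The $\phi$'s are $O(c)$ at $x_\pm$. So in the leading term of
(\ref{T}) the four coefficients of $\chi$, and no others, come from
$x_\pm$. By (\ref{product}),
\begin{equation}
T=c^4\,(p_+\cdot p_-)\,T_1T_2+O(c^5).
\label{f2}
\end{equation}
The largest terms in $P(+)P(-)$ are their mutual contraction and
$p(+)p(-)$. Both are $O(c^2/\tau)$, and
\begin{equation}
8W_{+-}+p(+)\cdot p(-)=\frac{ic^2}{\tau}
\big(2-k^2+O(\sqrt\tau)\big).
\label{f3}
\end{equation}
The product of (\ref{f1}), (\ref{f2}) and (\ref{f3}), with
$c^4=\tau/4$, is the leading term of (\ref{fact}). Now
$\tau^{-k^2/2}I$ is single-valued and holomorphic for small
$\tau\ne0$, and we have shown that it has a limit. So the corrections
are integer powers of $\tau$. This proves (\ref{fact}).

With two particles on each side $k^2=-s$, and the $\tau$ integral is
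\begin{equation}
\Big(\frac{2+s}{4}\Big)^2\int\rd^2\tau\,|\tau|^{-s}
\sim\frac{-2\pi}{s-2}.
\end{equation}
There is no tachyon pole and no massless pole. The residue at the
first massive level is the product of the two 3-particle integrands
defined by (\ref{three}), with a coefficient independent of $g_1$ and
$g_2$. With one particle or none on one side $k^2=0$, and $I$ is
regular at $\tau=0$. So there is no pole corresponding to a tadpole
or to a mass shift of a massless state.

Equation (\ref{fact}) also shows that $I_{g,n}\ne0$ for every $g$.
Split off tori without particles one at a time, and use $T=A^{-4}$ at
genus one.

The non-dividing limit was left aside in \cite{Zhu}. Let
$q=e^{2\pi i\Omega_{gg}}\to0$ with $\omega$ generic. The zeros stay
simple and away from the node, so $T$, $p(a)$ and $W_{ab}$ are
holomorphic at $q=0$. Choose the paths to avoid the pinched cycle.
Then the only singular period is
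$B_g=(A^g/2\pi i)\ln q+\hbox{holomorphic}$. Therefore
\begin{equation}
I=q^{(\ell^g)^2/2}\,\frac{\rd q}{q}\wedge(\hbox{holomorphic}),
\end{equation}
and no state lighter than a massless one runs in the handle.

\section{The spurious poles of the amplitude}

We first recall the Schiffer variation \cite{Fay,KK}. Remove a disc
with coordinate $y$ and glue in a disc with coordinate $z$, where
$y=z-\lambda/z+O(\lambda^2)$ on the boundary. Let $\eta$ be a
differential with fixed $A$-periods, and with fixed poles outside the
disc. To first order, outside the disc,
\begin{equation}
\delta\eta=-\lambda\,\eta(0)W(0,\cdot\,).
\label{schiffer}
\end{equation}
This applies to $\omega_I$, $p$ and $W$. Integrating it gives
$\delta\Omega_{IJ}=-2\pi i\lambda\,\omega_I(0)\omega_J(0)$ and
$\delta\ln\cJ=-\frac\lambda2\,p(0)^2$. For a product ${\cal O}$ of
$P$'s outside the disc these combine into
\begin{equation}
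\delta\langle{\cal O}\rangle=-\frac\lambda2\,
\langle P(0)^2\,{\cal O}\rangle ,
\label{ward}
\end{equation}
where $P(0)^2$ has no self-contraction.

Now let two zeros collide, away from the $z_i$. Near them we can
write $\rho=z^3/3-\lambda z+w$. As coordinates on $\cX$ we use
$\lambda$, $A$, $B$, and the differences among $w$, the other
$\rho_a$ and the $\rho(z_i)$. We claim that
\begin{equation}
I=\rd\lambda\wedge\Big(\frac{I_{-2}}{\lambda^2}+O(1)\Big),
\label{nores}
\end{equation}
with $I_{-2}$ independent of $\lambda$. There is no simple pole.

The zeros are at $z=\pm\epsilon$, with $\epsilon^2=\lambda$. There
$\rd z/\rd\zeta_\pm=c,\,ic$, now with $c^2=1/2\epsilon$, and
$\rd(\rho_--\rho_+)=\rd\lambda/c^2$. Take components in the
coordinate $z$. The two zeros contribute $i\,\rd\lambda\,M$ to $I$,
where
\begin{equation}
M=P(\epsilon)[c\,\eta(\epsilon)]\;P(-\epsilon)[ic\,\eta(-\epsilon)] .
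\end{equation}
This is even in $\epsilon$. Write
$P^\mu(\epsilon)P^\nu(-\epsilon)=\delta^{\mu\nu}/4\lambda+R^{\mu\nu}$.
Then $R$ is regular. At $\epsilon=0$ its trace is $P(0)^2+8W_0$, where
$W(0,z)=z^{-2}+W_0+O(z)$. Put
$\sigma=\frac12(\eta(\epsilon)+\eta(-\epsilon))$.

For an orthonormal basis $e_\mu$ of $V$ we have
\begin{equation}
\sum_\mu e_\mu[\xi]\,e_\mu[i\xi']
=\tfrac12\big((\xi+\xi')^4+(\xi-\xi')^4\big),
\end{equation}
because both sides are the kernel of the identity on even
polynomials. So the term $\delta^{\mu\nu}/4\lambda$ contributes
$\sigma^4/2\lambda^2+O(1)$ to $M$.

In the term with $R$, a monomial with $m$ factors of $\sigma$ and $n$
factors of $\eta(\epsilon)-\eta(-\epsilon)$ is of order
$\epsilon^{(n-m)/2}$. Here $m\le4$ and $m+n$ is even. Only $m=4$,
$n=0$ reaches $\epsilon^{-2}$, and it gives
$c^4\sigma^4\,{\rm tr}\,R$. The order $\epsilon^{-1}$ is absent since
$M$ is even. Thus
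\begin{equation}
M=\frac{\sigma^4}{2\lambda^2}
\Big(1+\frac\lambda2P(0)^2+4\lambda W_0\Big)+O(1).
\label{M}
\end{equation}

The surface itself depends on $\lambda$. Outside a disc $\rho$ is
fixed, so $y^3=z^3-3\lambda z$ and (\ref{schiffer}) applies. Let
$\eta_0$ be $\eta$ at $\lambda=0$. The components of $\eta$ inside and
outside the disc are related by
$\eta_{\rm out}(y)=\eta_{\rm in}(y)+\lambda\,\partial_y(\eta_0/y)$.
Comparing constant terms with (\ref{schiffer}) gives, to first order,
\begin{equation}
\eta_{\rm in}(0)=(1-\lambda W_0)\eta_0(0)-\frac\lambda2\eta_0''(0),
\qquad\hbox{so}\qquad
\sigma^4=(1-4\lambda W_0)\,\eta_0(0)^4 .
\end{equation}
This cancels $4\lambda W_0$ in (\ref{M}). The term
$\frac\lambda2P(0)^2$ is cancelled by (\ref{ward}). At the other
zeros $\delta\eta_r(a)$ is proportional to $\eta_{0r}(0)$, and it is
annihilated by the factor $\eta_0(0)^4$. This proves (\ref{nores}).
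The cancellation of $W_0$ requires exactly eight bosons.

We next show that (\ref{nores}) is the only condition needed, however
many zeros collide. The construction is close in spirit to vertical
integration \cite{SenWitten}.

Stratify $\cX\setminus\cX_0$ by the multiplicities of the zeros and by
which $z_i$ lie on multiple zeros. On a stratum $S$ the periods are
local coordinates \cite{Veech}, except that for $z_i$ near a simple
zero one uses $\zeta_a(z_i)$. These coordinates extend holomorphically
off $S$ if the value of $\rho$ at a multiple zero is replaced by its
mean over the zeros into which it splits. They define a holomorphic
retraction $\pi_S$ of a tubular neighbourhood $U$ onto $S$. Near a
deeper stratum $S'$ we have $\pi_{S'}\pi_S=\pi_{S'}$, since the mean
over a cluster is a weighted mean over its subclusters.

Call a smooth form {\em adapted} to $S$ if, near $S$, it is divisible
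by the pull-back of a holomorphic volume form of $S$. This is our
locality condition on contact terms: their primitives may differ from
a holomorphic volume form only in the relative positions of the
colliding points. The form $I$ is adapted to every stratum.

Let $\cX_m$ be the union of $\cX_0$ and the strata of codimension at
most $m$, and let $F_0=I$. Suppose $F_{m-1}$ is a closed smooth form
on $\cX_{m-1}$, adapted to all the remaining strata. Let $S$ have
codimension $m$. Let ${\cal K}$ be the sheaf of holomorphic top forms
on $S$ with values in the flat bundle of Section 3. By the Dolbeault
lemma along $S$ and the Poincar\'e lemma along the fibres, the forms
on $U$ divisible by a volume form of $S$ are a fine resolution of
$\pi_S^{-1}{\cal K}$. In this complex $F_{m-1}$ is a cocycle of degree
$m$ on $U\setminus S$. The fibres of $\pi_S$ are balls of real
dimension $2m$. So, with coefficients in $\pi_S^{-1}{\cal K}$ for the
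middle terms, the Thom-Gysin sequence reads
\begin{equation}
H^{j-2m}(S,{\cal K})\to H^j(U)\to H^j(U\setminus S)
\to H^{j+1-2m}(S,{\cal K}).
\label{gysin}
\end{equation}
Take $j=m$. For $m\ge2$ the last group is zero. For $m=1$ the last map
is the residue along the fibres, and the residue of $I$ is zero by
(\ref{nores}). In either case $F_{m-1}=\beta+\rd\gamma$, with $\beta$
closed and smooth on $U$, and with $\beta,\gamma$ adapted. Choose a
cutoff $h$ supported in $U$ and equal to 1 near $S$, and set
\begin{equation}
F_m=F_{m-1}-\rd(h\gamma).
\end{equation}
This form is closed, and it equals $\beta$ near $S$. If $U$ is thin
enough it is still adapted to the deeper strata, because
$\pi_{S'}\pi_S=\pi_{S'}$. After finitely many steps we obtain a closed
smooth form $\hat I$ on $\cX$. It equals $I$ outside an arbitrarily
thin neighbourhood of $\cX\setminus\cX_0$.

It remains to show that the choices do not matter. Changing $h$
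changes $F_m$ by $\rd$ of a smooth form. Two choices of $\gamma$
differ by a form $\gamma'$ with $\rd\gamma'$ smooth on $U$. The middle
map of (\ref{gysin}) is injective for $j=m$ and surjective for
$j=m-1$. So $\gamma'=\gamma_1+\rd\gamma_2$ with $\gamma_1$ smooth on
$U$, and $\rd(h\gamma')=\rd(h\gamma_1-\rd h\wedge\gamma_2)$ again has
a smooth primitive. Finally, if $F_{m-1}$ changes by $\rd\psi$ with
$\psi$ adapted, then $F_m$ changes by $\rd((1-h)\psi)$. All these
primitives are adapted to the deeper strata. By induction the
cohomology class of $\hat I$ on $\cX$ is independent of all choices.

In (\ref{formula}), $I$ is to be read as $\hat I$. All the primitives
above contain $\rd^gA\,\rd^gB$, and $\|\omega\|^2$ depends only on $A$,
$B$ and their conjugates. So the integrand of (\ref{formula}) is
smooth on $\cX$, and the choices change it only by total derivatives.

\section{The comparison with known results}

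Let $D_a=\partial/\partial\rho_a$, with $A$, $B$ and the other flat
positions fixed. This is the Schiffer variation at $x_a$ with
$\lambda=-\delta\rho_a$. For $b,c\ne a$ it gives
\begin{equation}
\begin{gathered}
D_a\eta(b)=\eta(a)W_{ab},\qquad D_ap(b)=p(a)W_{ab},\qquad
D_aW_{bc}=W_{ab}W_{ac},\\
D_a\Omega_{IJ}=2\pi i\,\omega_I(a)\omega_J(a),\qquad
D_a\ln\cJ=\tfrac12\,p(a)^2 .
\end{gathered}
\label{rauch}
\end{equation}
From now on we write $p_a=p(a)$. The residue theorem for
$p\,\phi^\alpha/\omega$ gives
\begin{equation}
\sum_a\phi^\alpha(a)\,p_a=-\kappa^\alpha,\qquad
\kappa^\alpha=\sum_ik_iX_i^\alpha,\qquad
X_i^\alpha=\frac{\phi^\alpha(z_i)}{\omega(z_i)} .
\label{kappa}
\end{equation}

\paragraph{One loop.}
Here $\mu=\pm A^4\,\rd A\,\rd\Omega\,\rd z_1\rd z_2\rd z_3$ and
$T=A^{-4}$. The $A$ integral gives $\pi/Y$. With (\ref{nonchiral})
this is the amplitude of \cite{GS}.

\paragraph{Two loops.}
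There is a single $\phi$, with $\phi(1)=f$ and $\phi(2)=if$. So
$\langle T\rangle=f^4(p_1\cdot p_2+8W_{12})\cJ$. This is the type of
expression first found in \cite{IengoZhu}. Equation (\ref{kappa})
gives $f^2(p_1+ip_2)^2=\kappa^2$, and (\ref{rauch}) gives
$D_2f=-D_1f=ifW_{12}$. Therefore
\begin{equation}
\langle T\rangle=\frac1{2i}f^2\kappa^2\cJ-i\,(D_2-D_1)(f^4\cJ).
\end{equation}
In the basis $\omega,\phi$ the periods $B$ are two of the three
components of $\Omega$. The third has $\rho_1$-derivative $2\pi if^2$.
Hence $2\pi if^2\nu=\pm\rd^3\Omega$. Momentum conservation gives
$\kappa^2=tX_{12}X_{34}-sX_{14}X_{23}$ with $X_{ij}=X_i-X_j$, so that
$\kappa^2\prod_i\omega(z_i)={\cal Y}_S$. We obtain
\begin{equation}
I=\pm\frac1{4\pi}\,\rd^2A\;\rd^3\Omega\;{\cal Y}_S\,\cJ+\rd\psi,
\qquad
\psi\propto f^4\cJ\,\rd^2A\,\rd^2B\bigwedge_i\rd\big(\rho(z_i)-w\big),
\end{equation}
where $w=(\rho_1+\rho_2)/2$. The form $\psi$ is holomorphic on
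$\cX_0$, transforms like $I$, and is adapted to every stratum. By
Section 5 we may take $\hat I$ to be the first term. The $A$ integral
gives $\pi^2/\det Y$, and (\ref{formula}) becomes exactly
(\ref{known}), up to normalization.

\paragraph{Three loops.}
Let $\Sigma$ be non-hyperelliptic and
$n_{ab}=\phi^1(a)\phi^2(b)-\phi^2(a)\phi^1(b)$. Our choice of family
makes this matrix self-dual:
\[
n_{12}=n_{34}\equiv n_1,\quad n_{13}=n_{42}\equiv n_2,\quad
n_{14}=n_{23}\equiv n_3,\qquad n_1^2+n_2^2+n_3^2=0 .
\]
The $n_j$ are non-zero. By $SO(8)$ invariance
$T=c_1H_{12}H_{34}+c_2H_{13}H_{24}+c_3H_{14}H_{23}$, with
$H_{ab}=p_a\cdot p_b$. Evaluating (\ref{T}) on $p_1=p_2=\xi^4$,
$p_3=p_4=1$ gives $c_2+c_3=n_1^4$, and cyclically. Hence
\begin{equation}
T=-n_2^2n_3^2\,H_{12}H_{34}+{\rm cyc}(234),\qquad
(2\pi i)^3\,n_1n_2n_3\,\nu=\pm\rd^6\Omega .
\label{T3}
\end{equation}
The second relation follows from (\ref{rauch}) as at two loops.

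Consider the term of $I$ without contractions, which has the highest
degree in the momenta. Impose the scattering equations $p_a^2=0$ and
$k_i\cdot p(z_i)=0$. They say that $\cJ$ is stationary in the relative
periods, so multiples of them are leading terms of total derivatives.
Let $\delta$ denote the difference between two solutions $\ell$ at the
same point of $\cX$ and the same $k_i$. We show that
\begin{equation}
\mu\,\delta T=\pm\frac{\rd^3A\;\rd^6\Omega}{6(2\pi i)^2}\;
\delta\ell^I\!\cdot\big(\alpha_1\,\omega_I(z_1)\Delta_{234}
+{\rm cyc}(1234)\big),
\label{gms}
\end{equation}
where $\alpha_1=k_2\,(k_3-k_4)\cdot k_1+{\rm cyc}(234)$. Up to
normalization this is eq.~(19) of \cite{GMS}, which is the entire loop
momentum dependence of their integrand. We have not compared the
terms independent of $\ell$.

Define $L_1^\pm=n_3(H_{13}-H_{24})\pm n_2(H_{14}+H_{23})$, and
$L_2^\pm,L_3^\pm$ by cyc$(234)$. Then (\ref{T3}) reads
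$4T=\sum_jn_j^2L_j^-L_j^+$. Since $H_{aa}=0$,
\[
-2n_1L_1^-=\Big(\sum_bn_{1b}\,p_b\Big)^2+\Big(\sum_bn_{2b}\,p_b\Big)^2 .
\]
By (\ref{kappa}) this is independent of $\ell$. So
$\delta(H_{13}-H_{24})=m_1n_2$ and $\delta(H_{14}+H_{23})=m_1n_3$ for
some $m_1$, and cyclically. These relations determine $\delta H$.
Substituting them gives
\begin{equation}
\frac{2\,\delta T}{n_1n_2n_3}=\sum_jn_jm_jL_j^-
=\sum_{a,b}n_{ab}(H\,\delta H)_{ab}
=\sum_i\frac{\delta p(z_i)}{\omega(z_i)}\cdot u_i ,
\label{dT}
\end{equation}
where $u_i=\kappa^1(\kappa^2\cdot k_i)-\kappa^2(\kappa^1\cdot k_i)$.
The last step uses (\ref{kappa}), the holomorphy of $\delta p$, and
$\sum_iu_i=0$.

Shift the $X_i$ so that $X_1=0$, which leaves the $\kappa^\alpha$
unchanged. Then $u_1$ is the sum over $(jl)=(23),(34),(42)$ of
$\det(X_j,X_l)$ times $k_j(k_l\cdot k_1)-k_l(k_j\cdot k_1)$. These
three vectors have sum $\alpha_1$ and differ by multiples of $k_1$.
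Such multiples drop out, because $k_1\cdot\delta p(z_1)=0$. The three
determinants have sum $\Delta_{234}/\omega(z_2)\omega(z_3)\omega(z_4)$.
With (\ref{T3}) and (\ref{dT}) this proves (\ref{gms}).

\paragraph{The $R^4$ term.}
Finally let $g\ge2$ be arbitrary and put $k_i=0$ in $I$. We show that
$I$ is exact on $\cX_0$. This is the local form of the expected
non-renormalization of $R^4$. The proof is a finite dimensional
version of the usual contour argument with a supercharge.

Let $e=(\xi_1+\xi_2\xi_3\xi_4)/\sqrt2$. For a linear combination
$\Gamma$ of the $\xi_r$ and $\partial_r$, (\ref{product}) gives
$(\Gamma e)\cdot(\Gamma e)=\Gamma^2$. So there are Clifford generators
$\Gamma^\mu$ with $p=(p\cdot\Gamma)e$ for all $p\in V$. Take one copy
at each zero. Introduce odd variables $\theta_a$, put
$v_a=\theta_a\Gamma_a$, and define
\begin{equation}
Z=\exp\Big(\sum_av_a\cdot p_a+\sum_{a<b}W_{ab}\,v_a\cdot v_b\Big),
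\qquad \Phi=\cJ\int_\Lambda Z\,\prod_ae[\xi_a] .
\end{equation}
The coefficient of $\theta_1\cdots\theta_N$ in $\Phi$ is
$\pm\langle T\rangle$. Let subscripts on $Z$ indicate which $\theta$'s
are set to zero, and let $q_b=p_b+\sum_{c\ne b}W_{bc}v_c$. Then
$Z=(1+\theta_b\,q_b\cdot\Gamma_b)Z_b$, and
\begin{align}
\sum_b\Big(\frac{\partial}{\partial\theta_b}-p_b\cdot\Gamma_b\Big)Z
&=\sum_b\theta_bq_b^2Z_b+\sum_{b\ne c}W_{bc}\,\theta_b\,
\Gamma_b\!\cdot\!\Gamma_c\,(1+\theta_c\,q_b\cdot\Gamma_b)Z_{bc}
\nonumber\\
&=\sum_b\theta_b\Big(q_b^2+\sum_{c\ne b}W_{bc}\,
\Gamma_b\!\cdot\!\Gamma_c\Big)Z_b .
\label{susy}
\end{align}
In the second line we exchanged $b$ and $c$ in the term containing
$\theta_b\theta_c$.

By (\ref{rauch}), $2D_b(\cJ Z_b)=q_b^2\cJ Z_b$. Since $\sum_cD_c$
annihilates $\phi(b)$, we also have
$D_b\phi(b)=-\sum_{c\ne b}W_{bc}\phi(c)$. Hence $2D_b$ acts on
$\int_\Lambda$ by inserting
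\[
2\sum_{c\ne b}W_{bc}\sum_r
(\xi_{br}\partial_{cr}-\xi_{cr}\partial_{br})
=\sum_{c\ne b}W_{bc}\,\Gamma_b\cdot\Gamma_c .
\]
At $k_i=0$ the differential $p$ is holomorphic, so $\int_\Lambda$
annihilates $\sum_bp_b\cdot\Gamma_b$. Equation (\ref{susy}) therefore
becomes
\begin{equation}
\sum_b\Big(\frac{\partial}{\partial\theta_b}-2\theta_bD_b\Big)\Phi=0 .
\end{equation}
The coefficient of $\theta_2\cdots\theta_N$ is
$\langle T\rangle=2\sum_{b\ge2}\pm D_b\Phi_b$, where $\Phi_b$ is the
coefficient of $\prod_{c\ne1,b}\theta_c$ in $\Phi$. Since $\mu$ is
constant in period coordinates, $I$ is a total derivative. For
$g\ge3$ we have not evaluated the resulting boundary terms, nor
examined the $D^4R^4$ term.

\begin{thebibliography}{99}

\bibitem{Witten} E. Witten, ``Superstring perturbation theory
revisited,'' arXiv:1209.5461.

\bibitem{SenWitten} A. Sen and E. Witten, ``Filling the gaps with
PCO's,'' arXiv:1504.00609.

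\bibitem{Berkovits} N. Berkovits, hep-th/9208035; hep-th/0406055.

\bibitem{GS} M. B. Green and J. H. Schwarz, Phys. Lett. B109 (1982)
444.

\bibitem{IengoZhu} R. Iengo and C.-J. Zhu, Phys. Lett. B212 (1988)
313.

\bibitem{ZWZ} Z.-J. Zheng, J.-B. Wu and C.-J. Zhu, Nucl. Phys. B663
(2003) 95, hep-th/0212219.

\bibitem{DP} E. D'Hoker and D. H. Phong, Nucl. Phys. B715 (2005) 3,
hep-th/0501197.

\bibitem{GM} H. Gomez and C. R. Mafra, ``The closed-string 3-loop
amplitude and S-duality,'' arXiv:1308.6567.

\bibitem{GMS} Y. Geyer, R. Monteiro and R. Stark-Much\~ao,
``Superstring loop amplitudes from the field theory limit,''
arXiv:2106.03968.

\bibitem{GSB} M. B. Green, J. H. Schwarz and L. Brink, Nucl. Phys.
B219 (1983) 437.

\bibitem{Mandelstam} S. Mandelstam, Prog. Theor. Phys. Suppl. 86
(1986) 163; Phys. Lett. B277 (1992) 82.

\bibitem{RT} A. Restuccia and J. G. Taylor, Phys. Rep. 174 (1989)
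283.

\bibitem{DVV} R. Dijkgraaf, E. Verlinde and H. Verlinde, Nucl. Phys.
B500 (1997) 43.

\bibitem{Contact} J. Greensite and F. R. Klinkhamer, Nucl. Phys. B304
(1988) 108; M. B. Green and N. Seiberg, Nucl. Phys. B299 (1988) 559;
R. Dijkgraaf and L. Motl, hep-th/0309238.

\bibitem{IM} N. Ishibashi and K. Murakami, arXiv:1611.06340;
arXiv:1712.09049; N. Ishibashi, arXiv:1810.03801.

\bibitem{LP} O. Lechtenfeld and A. Parkes, Nucl. Phys. B332 (1990)
39; O. Lechtenfeld, Nucl. Phys. B338 (1990) 403.

\bibitem{Zhu} C.-J. Zhu, ``A formula for multi-loop 4-particle
amplitude in superstring theory,'' hep-th/0503001.

\bibitem{MV} M. Matone and R. Volpato, ``Higher genus superstring
amplitudes from the geometry of moduli space,'' hep-th/0506231.

\bibitem{BerkovitsR4} N. Berkovits, ``New higher-derivative $R^4$
theorems,'' hep-th/0609006.

\bibitem{Veech} W. A. Veech, J. Analyse Math. 55 (1990) 117.

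\bibitem{Chiral} E. Verlinde and H. Verlinde, Nucl. Phys. B288 (1987)
357; E. D'Hoker and D. H. Phong, Rev. Mod. Phys. 60 (1988) 917.

\bibitem{Fay} J. Fay, {\it Theta Functions on Riemann Surfaces},
Lecture Notes in Mathematics 352, Springer, 1973; Mem. Amer. Math.
Soc. 96 (1992), no.~464.

\bibitem{EMZ} A. Eskin, H. Masur and A. Zorich, Publ. Math. IH\'ES 97
(2003) 61.

\bibitem{KK} A. Kokotov and D. Korotkin, J. Diff. Geom. 82 (2009) 35.

\end{thebibliography}

\end{document}
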